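\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{assumptions}[thm]{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}

\title{Multi-step regression for reflected BSDEs:\\ the Longstaff--Schwartz algorithm need not converge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known error bounds for the Longstaff--Schwartz algorithm grow exponentially in the number $N$ of exercise dates. We prove that this growth is real. In the Black--Scholes model with any non-constant polynomial basis, and for every $a>1$, there is a continuously differentiable payoff for which the algorithm with $N^a$ paths does not converge as $N\to\infty$, although the basis represents all continuation values exactly. In the worst case, the number of paths must be exponential in $N$. Projection errors are amplified exponentially for every piecewise analytic basis that is richer than the constants on each cell. Over all models and bases, the amplification factor has the exact order $(4/3)^{N/2}$. Segment-wise schemes with segments of length at least two are exponentially unstable as well, while the one-step scheme is not.
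\end{abstract}

\section{Introduction}

This paper concerns least-squares Monte Carlo schemes for the recursion
\begin{equation}\label{eq:rbsde}
Y_N=g(T,X_T),\qquad Y_j=\max\big\{g(t_j,X_{t_j}),\,E[Y_{j+1}\,|\,X_{t_j}]\big\},\qquad t_j=jT/N,
\end{equation}
where $X$ is a Markov process. It is the time discretization of a reflected backward stochastic differential equation (BSDE) with zero driver \citep{elkaroui}. It is also the dynamic program for optimal stopping, and thus for Bermudan and American options.

A regression scheme replaces each conditional expectation by a least-squares fit. A \emph{one-step} scheme fits the approximation from the next date. A \emph{multi-step} scheme fits a quantity collected along the whole remaining path. For Lipschitz BSDEs these are the schemes of \citet{lemor} and \citet{gobet}, and the multi-step scheme has the better error propagation; see also \citet{benderdenk}. \citet{bendermeyer} interpolate between the two by cutting the time grid into segments, and they lower the complexity bound by optimizing the segment length. All these comparisons turn on one question: how does the regression error propagate when the time grid is refined?

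For \eqref{eq:rbsde}, the one-step scheme is due to \citet{carriere} and \citet{tvr}. The multi-step scheme is the algorithm of \citet{ls}, the standard simulation method for early-exercise products. Numerical studies favor it because its errors appear to accumulate less \citep{stentoft}. The theory does not reflect this. \citet{clp} prove convergence for fixed $N$ by a recursion that doubles the error at each date. The non-asymptotic bounds of \citet{egloff} and \citet{zanger13,zanger18} also grow geometrically in $N$. They give no information when the number of paths is polynomial in $N$. To our knowledge, it has remained open whether the geometric factor belongs to the algorithm or only to the proofs.

We show that it belongs to the algorithm.
\begin{itemize}
\item In the Black--Scholes model with a polynomial basis, there is a fixed $C^1$ payoff with zero projection error for which the Longstaff--Schwartz algorithm does not converge under a prescribed polynomial growth of the sample size (Theorem~\ref{thm:nonconv}). The worst-case sample size is exponential in $N$ (Theorem~\ref{thm:paths}).
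\item For general diffusions and the usual global or local bases, a projection error of size $e^{-cN}$ can cause a pricing error of constant size, however many paths are used (Theorem~\ref{thm:proj}).
\item Over all models and bases, the amplification of the projection error has the exact order $(4/3)^{N/2}$. We also find the exact exponential rate for every segment-wise scheme (Theorem~\ref{thm:sharp}).
\end{itemize}

Earlier negative results concern other effects. \citet{glassermanyu} and \citet{gerhold} show that the sample size may have to grow very fast with the number of basis functions. \citet{mostovyi} shows that the regression is ill-conditioned at dates close to zero. In our diffusion examples the basis is fixed, and the error is generated at dates with well-conditioned regressions. Exponential error amplification is known in offline reinforcement learning \citep{wang}, where it comes from a change of the sampling distribution. No such change occurs here.

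Section~2 fixes the setting and Section~3 states the algorithms. Section~4 contains the main results and their consequences for the complexity. Section~5 presents a finite-state example that attains the rate $(4/3)^{N/2}$. The remaining proofs are in Section~6.

\section{Setup and motivation}

Let $\Delta=T/N$ and $t_j=j\Delta$. We write $X_j=X_{t_j}$ and $g_j=g(t_j,\cdot)$. Payoffs are discounted, $g_j(X_j)$ is square integrable, and exercise is possible at $t_1,\dots,t_N$. The value functions, the continuation values and the price are
\[
V_N=g_N,\qquad c_j(x)=E[V_{j+1}(X_{j+1})\,|\,X_j=x],\qquad V_j=\max\{g_j,c_j\},\qquad Y_0=E[V_1(X_1)].
\]
At date $t_j$ the regression uses a finite-dimensional space $\K_j$ of functions that are square integrable for the law of $X_j$. The \emph{projection error} is
\[
\eta_j=\inf_{\psi\in\K_j}E\big[|c_j(X_j)-\psi(X_j)|^2\big]^{1/2}.
\]
Some results hold in this generality. The others use the following conditions, in which $\K_j=\K$ is a fixed space of dimension $K$.

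\begin{assumptions}\leavevmode
\begin{itemize}
\item[$(A_X)$] The process $X$ has continuous paths in a Borel subset of $\R^d$. The law $\mu$ of $X_T$ has a density.
\item[$(A_\K)$] The state space is partitioned into finitely many Borel cells of positive $\mu$-measure with $\mu$-null boundaries. The space $\K$ is a direct sum over the cells. The functions in the summand of a cell vanish outside that cell. On the cell they are restrictions of functions that are real-analytic on a connected open set containing it. Each summand contains the indicator of its cell and has dimension at least two. Moreover, $E[\sup_{t\le T}\psi(X_t)^2]<\infty$ for all $\psi\in\K$.
\item[$(A_{BS})$] $X_t=x_0\exp(\sigma W_t-\sigma^2t/2)$ with $x_0,\sigma>0$ and a Brownian motion $W$. The space $\K$ consists of the polynomials of degree less than $K$, where $K\ge2$.
\end{itemize}
\end{assumptions}

Condition $(A_\K)$ covers global polynomials, a constant together with weighted Laguerre polynomials, and local polynomials of degree at least one. Condition $(A_{BS})$ implies the other two. It includes nonzero interest rates, since $X$ is the discounted stock price and $\K$ is invariant under rescaling.

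For a Lipschitz BSDE, a regression error enters the later regressions multiplied by $\Delta$, and Gronwall's lemma controls it. In \eqref{eq:rbsde} there is no such factor. To see what can happen, let $g=1-m$ with a penalty $m\ge0$ that vanishes at maturity, so that waiting is optimal. Suppose that earlier mistakes have attached a loss $\delta\ge0$ to each path. The algorithm then exercises wherever the \emph{fitted} loss exceeds the current penalty, and these paths take that penalty as their new loss. A least-squares fit can exceed the maximum of the data. Hence the loss can be lifted above its old maximum on a small set. We will show that subsequent regressions can spread the higher level over the whole state space. Repeating this cycle gives geometric growth.

\section{Segment-wise regression algorithm}

For $M\in\mathbb N$, let $X^{[1]},\dots,X^{[M]}$ be independent copies of $X$. We denote the average over these paths by $E_M$ and put $\|\xi\|_M=E_M[\xi^2]^{1/2}$. We also allow $M=\infty$, with $E_\infty=E$; the regressions are then exact projections. Fix a set $\I\subset\{1,\dots,N-1\}$ of segment end points.

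\begin{algo}\label{algo}
Set $\Xi_N=g_N(X_N)$. For $j=N-1,\dots,1$:
\begin{itemize}
\item[1)] Choose $\hat c_j\in\K_j$ minimizing $\|\Xi_{j+1}-\hat c_j(X_j)\|_M$.
\item[2)] Set
\[
\Xi_j=\begin{cases}
g_j(X_j)&\text{if }g_j(X_j)\ge\hat c_j(X_j),\\
\Xi_{j+1}&\text{if }g_j(X_j)<\hat c_j(X_j)\text{ and }j\notin\I,\\
\hat c_j(X_j)&\text{if }g_j(X_j)<\hat c_j(X_j)\text{ and }j\in\I.
\end{cases}
\]
\end{itemize}
Return $\hat Y_0=E_M[\Xi_1]$.
\end{algo}

For $\I=\{1,\dots,N-1\}$ this is the one-step scheme. Taking the multiples of $\lceil N^\alpha\rceil$ gives the analogue of the scheme of \citet{bendermeyer}. A related family with a moving look-ahead window appears in \citet{egloff}.

For $\I=\emptyset$ we obtain the Longstaff--Schwartz algorithm. In this case $\Xi_j=g_{\tau_j}(X_{\tau_j})$ with
\[
\tau_j=\min\{j'\ge j:\ g_{j'}(X_{j'})\ge\hat c_{j'}(X_{j'})\}\wedge N.
\]
Let $\overline Y_0$ be the expected payoff of the rule $\tau_1$ on a new independent path, given the sample. We say that the algorithm \emph{fails} if
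\[
\max\{\hat Y_0,\overline Y_0\}\le Y_0-\tfrac15 .
\]
So failure means that both the reported price and the learned exercise rule are wrong by a fixed amount.

All payoffs constructed below are strictly positive. Restricting the regression to in-the-money paths therefore changes nothing. Neither does clipping $\hat c_j(x)$ to an interval with $g_j(x)$ in its interior, in the Longstaff--Schwartz algorithm.

\section{Main results and consequences for the complexity}

In the first two theorems, $g(t,x)=1+\beta x-m(t,x)$ with $0\le m\le\frac34$ and $m(T,\cdot)=0$. Here $\beta>0$ depends only on the model. Since $X$ is a martingale,
\begin{equation}\label{eq:exact}
c_j(x)=V_j(x)=1+\beta x\in\K,\qquad \eta_j=0,\qquad Y_0=1+\beta x_0
\end{equation}
on every grid, and $Y_0$ is also the price in continuous time. There is thus neither a projection error nor a time discretization error.

\begin{thm}\label{thm:nonconv}
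Assume $(A_{BS})$ and let $a>1$. There is a payoff of the above form, not depending on $N$, with the following properties.
\begin{itemize}
\item[(i)] The penalty $m$ has bounded continuous derivatives on $[0,T]\times(0,\infty)$ of all orders less than $(1+a)/2$. In particular, $g$ is $C^1$ and Lipschitz.
\item[(ii)] For the Longstaff--Schwartz algorithm with $M=\lceil N^a\rceil$ paths,
\[
\liminf_{N\to\infty}\Prob(\text{the algorithm fails})>0.
\]
\item[(iii)] For the one-step scheme with the same paths, $E|\hat Y_0-Y_0|\to0$.
\end{itemize}
\end{thm}

If the payoff may depend on $N$ and $M$, no subexponential sample size is enough.

\begin{thm}\label{thm:paths}
Assume $(A_{BS})$. There are $c,p_0>0$ and $N_0,M_0\in\mathbb N$ with the following property. Whenever $N\ge N_0$ and $M_0\le M\le e^{cN}$, there are smooth payoffs $g_1,\dots,g_N$ of the above form for which the Longstaff--Schwartz algorithm fails with probability at least $p_0$.
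\end{thm}

In these results the initial error is sampling noise. The next theorem starts from a projection error instead. Additional paths then do not help, and failure becomes certain.

\begin{thm}\label{thm:proj}
Assume $(A_X)$ and $(A_\K)$. There are $c>0$, $N_0\in\mathbb N$ and events $G_M$, with $\Prob(G_M)\to1$ as $M\to\infty$ and $\Prob(G_\infty)=1$, such that the following holds. For every $N_1\ge N_0$ there is a $C^\infty$ payoff $g$ with values in $[\frac14,1]$ such that, for all $N\ge N_1$,
\[
\max_j\sup_x|c_j(x)-1|\le e^{-cN_1},
\]
and the Longstaff--Schwartz algorithm with $M$ paths fails on $G_M$.
\end{thm}

We now determine the worst-case rate. For $M=\infty$, let $\mathcal A(N,\I)$ be the supremum of $|\hat Y_0-Y_0|/\max_j\eta_j$ over all Markov chains, payoffs and regression spaces with $\max_j\eta_j>0$.

\begin{thm}\label{thm:sharp}
Let $M=\infty$, and let $L_j$ be the number of elements of $\{1,\dots,j\}\setminus\I$. Then
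\begin{equation}\label{eq:upper}
|\hat Y_0-Y_0|\le\sum_{j=1}^{N-1}\Big(\frac43\Big)^{L_j/2}\eta_j .
\end{equation}
If $L:=L_{N-1}\ge1$, then
\[
\frac18\Big(\frac43\Big)^{L/2}\le\mathcal A(N,\I)\le N\Big(\frac43\Big)^{L/2}.
\]
For the Longstaff--Schwartz algorithm, the factor $N$ can be replaced by $8$. The lower bound holds already for finite state spaces, payoffs in $[\frac12,1]$, and two basis functions per date, one of them constant.
\end{thm}

For comparison we record two stable cases. Both follow from standard arguments; part (a) is a sample version of the estimate in \citet{tvr}.

\begin{prop}\label{prop:stable}
\begin{itemize}
\item[(a)] Let $M<\infty$, $\dim\K_j\le K$, and $v_j(x)=\Var(V_{j+1}(X_{j+1})\,|\,X_j=x)$. The one-step scheme satisfies
\[
E|\hat Y_0-Y_0|\le\Big(\frac{\Var V_1(X_1)}{M}\Big)^{1/2}+\sum_{j=1}^{N-1}\bigg(\eta_j+\Big(\frac KM\,E\max_{l\le M}v_j(X^{[l]}_j)\Big)^{1/2}\bigg).
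\]
\item[(b)] Let $M=\infty$, and let each $\K_j$ be spanned by the indicators of a partition. The Longstaff--Schwartz algorithm satisfies
\[
0\le Y_0-\hat Y_0\le2\sum_{j=1}^{N-1}\inf_{\psi\in\K_j}\sup_x|c_j(x)-\psi(x)|.
\]
\end{itemize}
\end{prop}

These results decide the worst-case comparison of the schemes. Under $(A_{BS})$ and \eqref{eq:exact}, the one-step scheme reaches any fixed accuracy with $O(N^{1+\eps})$ paths, for every $\eps>0$; see the proof of Theorem~\ref{thm:nonconv}(iii). The Longstaff--Schwartz algorithm may need $e^{cN}$ paths. Segments do not repair this, because segments of length at least two give $L\ge(N-1)/2$. In contrast to the Lipschitz case, $\alpha=0$ is thus the only choice of segment length $\lceil N^\alpha\rceil$ with polynomial error propagation. For local polynomials on a fixed partition, Theorem~\ref{thm:proj} and Proposition~\ref{prop:stable}(b) show that the Longstaff--Schwartz algorithm propagates uniform approximation errors polynomially if and only if the degree is zero.

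The payoffs are constructed for the given model and basis, and we make no claim about a particular contract such as the American put. The examples have many near-ties between stopping and continuing. Margin conditions as in \citet{belomestny} restrict such ties, and our results show that a polynomial error bound needs some additional hypothesis on the problem. The failure probabilities in Theorems~\ref{thm:nonconv} and~\ref{thm:paths} are positive constants that we do not estimate.

\section{A finite-state example}\label{sec:example}

We prove the lower bound in Theorem~\ref{thm:sharp}. Let $I,\xi,U_1,\dots,U_{L-1}$ be independent. The variable $\xi$ is a symmetric sign, and $I$ and $U_k$ are Bernoulli variables with $\Prob(I=1)=\pi$ and $\Prob(U_k=1)=\frac19$. The state is $X_j=(I,\xi,U_1,\dots,U_{L-1})$ at all dates. Fix $\kappa\in(1,2)$ and $\ell=2^{-N-3}$. The symbol $O(\cdot)$ refers to $\pi\to0$ with the other parameters fixed. In this section $\|\cdot\|$ is the $L^2(\Prob)$-norm.

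Write $\Xi_j=1-\delta_j$, and start with $g_N=1-\ell I$, so that $\delta_N=\ell I$. Unless stated otherwise, $g_j=\frac12$. All losses and fitted losses below are less than $\frac12$ for small $\pi$, so this default payoff is never taken. Let $\delta=\delta_{j+1}$.

If $j\in\I$, choose $\K_j=\operatorname{span}\{1,\delta\}$. Then $\delta_j=\delta$. At the other dates we choose $\K_j=\operatorname{span}\{1,\psi\}$ with
\begin{equation}\label{eq:psi}
E[\delta\psi]=E[\psi^2]\asymp\pi,\qquad E[\delta]=O(\pi),\qquad E[\psi]=O(\pi).
\end{equation}
The fitted loss is then
\[
E[\delta]+\frac{\Cov(\delta,\psi)}{\Var\psi}\,(\psi-E[\psi])=\psi+O(\pi),
\]
uniformly on the state space.

Consider the $k$-th date outside $\I$, counted backwards, with $k\le L-1$. By induction, $\delta$ is independent of $U_k$, vanishes on $\{I=0\}$ and is at least $\ell$ on $\{I=1\}$. Put $\psi=2\delta$ on $\{U_k=1\}$ and $\psi=\delta/2$ on $\{U_k=0\}$. Then $E[\delta\psi]=E[\psi^2]=\frac23\|\delta\|^2$, so \eqref{eq:psi} holds. Set $g_j=1-\kappa\delta$ on $\{I=U_k=1\}$. Since $\kappa<2$, the algorithm exercises exactly on this set when $\pi$ is small. Therefore
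\[
\delta_j=\big(1+(\kappa-1)U_k\big)\delta,\qquad\|\delta_j\|^2=\frac{8+\kappa^2}{9}\,\|\delta\|^2 .
\]

At the last date outside $\I$, put $\psi=(\delta+\|\delta\|\xi)/2$. Again \eqref{eq:psi} holds. Set $g_j=1-\|\delta\|/3$ on $\{\xi=1\}$. On this set $\psi\ge\|\delta\|/2\asymp\sqrt\pi$, so the algorithm exercises there. Consequently
\[
\hat Y_0\le1-\frac{\|\delta\|}{6}=1-\frac{\ell\sqrt\pi}{6}\Big(\frac{8+\kappa^2}{9}\Big)^{(L-1)/2}.
\]
On the other hand, all payoffs are at most $1$, and waiting yields $1-\ell I$. Hence $1-\ell I\le c_j\le1$, which gives $\eta_j\le\ell\sqrt\pi$ and $Y_0\ge1-\ell\pi$. The error is positive, so $\max_j\eta_j>0$ by \eqref{eq:upper}. Letting $\pi\to0$ and then $\kappa\to2$, we obtain
\[
\mathcal A(N,\I)\ge\frac16\Big(\frac43\Big)^{(L-1)/2}\ge\frac18\Big(\frac43\Big)^{L/2}.
\]

\section{Error analysis}

We first prove the upper bounds. Subsection~6.2 then treats a static version of the instability, in which $X$ does not move. Subsection~6.3 turns it into a smooth payoff, and Subsection~6.4 follows the algorithm on this payoff. Subsection~6.5 deals with the sampling noise, and Subsection~6.6 completes the proofs.

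\subsection{Upper bounds}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:sharp}]
Let $\Pi_j$ be the orthogonal projection onto $\K_j$, let $\|\cdot\|$ be the $L^2(\Prob)$-norm, and evaluate all functions at $X_j$. Put
\[
R_j=V_j-E[\Xi_j\,|\,X_j],\qquad D=c_j-E[\Xi_{j+1}\,|\,X_j],\qquad u=c_j-\hat c_j=\Pi_jD+(c_j-\Pi_jc_j).
\]
The Markov property gives $D=E[R_{j+1}\,|\,X_j]$, so $\|D\|\le\|R_{j+1}\|$. If $j\in\I$, then $|R_j|\le|u|$, and hence $\|R_j\|\le\|R_{j+1}\|+\eta_j$.

Let $j\notin\I$. Where the algorithm exercises, $R_j=(c_j-g_j)^+$. Elsewhere $R_j=D+(g_j-c_j)^+$. By the exercise criterion,
\begin{equation}\label{eq:cases}
0\le R_j\le u^+\quad\text{in the first case},\qquad D\le R_j\le D+u^-\quad\text{in the second case}.
\end{equation}
With $w=u-D/2$, it follows that
\[
|R_j|\le\max\{|D|,|u|,|D-u|\}\le\max\{|D|,|D|/2+|w|\}.
\]
Since $D^2+\frac43w^2-(|D|/2+|w|)^2=\frac13(\frac32|D|-|w|)^2\ge0$, we get $R_j^2\le D^2+\frac43w^2$. The reflection $2\Pi_j-\mathrm{Id}$ is an isometry, so $\|w\|\le\|D\|/2+\eta_j$. Therefore
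\[
\|R_j\|^2\le\|D\|^2+\frac43\Big(\frac{\|D\|}{2}+\eta_j\Big)^2\le\frac43\big(\|R_{j+1}\|+\eta_j\big)^2 .
\]
Now \eqref{eq:upper} follows from $R_N=0$ and $Y_0-\hat Y_0=E[R_1]$. For $\I=\emptyset$, sum the geometric series and use $(1-\sqrt3/2)^{-1}<8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
(a) Let $\hat\Pi_j$ be the empirical projection, and put $e_j=\|V_j(X_j)-\Xi_j\|_M$. Since $\Xi_j=\max\{g_j,\hat c_j\}(X_j)$ and $\hat\Pi_j$ is a contraction,
\[
e_j\le\|c_j-\hat c_j\|_M\le e_{j+1}+\|c_j-\hat\Pi_jc_j\|_M+\big\|\hat\Pi_j\big(V_{j+1}(X_{j+1})-c_j(X_j)\big)\big\|_M .
\]
The square of the second term has expectation at most $\eta_j^2$. Given the $X_j^{[l]}$, the last term is a projection of rank at most $K$ applied to independent centered variables. Its square therefore has conditional expectation at most $(K/M)\max_lv_j(X_j^{[l]})$. Sum over $j$ and use $|\hat Y_0-Y_0|\le e_1+|E_M[V_1(X_1)]-Y_0|$.

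(b) Here $R_j\ge0$, because $\tau_j$ is a stopping time. The projection is a conditional expectation, so $0\le\Pi_jD\le\sup D$. By \eqref{eq:cases}, $\sup R_j\le\sup R_{j+1}+\sup|c_j-\Pi_jc_j|$. The last term is at most twice the uniform distance from $c_j$ to $\K_j$.
\end{proof}

\subsection{Preliminaries and key tools}

From now on we assume $(A_X)$ and $(A_\K)$ and take $\I=\emptyset$. For functions on the state space, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$, and $\mu(f)=\int f\,d\mu$. By analyticity, an element of $\K$ that vanishes on a subset of positive measure of a cell vanishes on the whole cell. Let $p=(p_1,\dots,p_K)$ be an orthonormal basis of $\K$, and put $Q=|p|$. The projection onto $\K$ is
\[
\Pi f(x)=\mu(pf)\cdot p(x).
\]
We have $\|Q\|^2=K$, and $Q\ge1$ because $1\in\K$.

\begin{defi}
Let $\eps>0$. A pair of functions $f,f'$ is an \emph{$\eps$-step on the set $B$} if $f'=f$ outside $B$ and
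\begin{equation}\label{eq:step}
\Pi f\ge f'+\big(\mu(Q|f'-f|)+\eps\big)Q\qquad\text{on }B.
\end{equation}
\end{defi}

The condition says that the fitted loss on $B$ stays above the new penalty $f'$, even after $f$ has been partly replaced by $f'$. This will make the construction work on every sufficiently fine grid.

The next lemma is the source of the instability. Its proof combines two classical ideas: a positive projection that preserves constants is a conditional expectation, and greedy block relaxation converges.

\begin{lem}\label{lem:static}
There are $n_1\in\mathbb N$, $\eps_*\in(0,1]$ and functions $f_0=0,f_1,\dots,f_{n_1}$ with the following properties.
\begin{itemize}
\item[(i)] Each pair $f_{i-1},f_i$ is an $\eps_*$-step on a set $B_i$, and $B_1,\dots,B_{n_1}$ cover the state space.
\item[(ii)] For every $\zeta_0>0$, the sequence can be continued by finitely many steps, each with some positive margin $\eps$, to a function $f_n$ with $\|f_n-1\|\le\zeta_0/4$.
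\end{itemize}
Every $|f_i|$ is bounded by a multiple of $Q$.
\end{lem}

\begin{proof}
\emph{Negativity of the kernel.} We claim that the interior of every cell $O$ contains two points $x,y$ in the support of $\mu$ with $p(x)\cdot p(y)<0$. Otherwise $\Pi$ preserves nonnegativity of functions supported in $O$. Choose $\psi$ in the summand of $O$ that takes both signs with positive measure; this is possible because the summand contains $\one_O$ and has dimension at least two. Then $\Pi\psi^+\ge0$ and $\Pi\psi^+\ge\Pi\psi=\psi$, so $\Pi\psi^+\ge\psi^+$. Since $\Pi$ is an orthogonal projection, this forces $\psi^+\in\K$. But $\psi^+$ is nonzero and vanishes on a subset of $O$ of positive measure, a contradiction.

Take small balls around these two points in each cell. Let $A$ be the union of the balls around the points $x$, and let $S$ be the union of the balls around the points $y$. The kernel $p(x)\cdot p(y)$ vanishes for points in different cells. For small balls, the sets $A$ and $S$ are thus disjoint, $Q$ is bounded on both, and
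\[
\mu(Q\one_S)\sup_SQ\le\tfrac12,\qquad\inf_A\,(-\Pi\one_S)>0 .
\]

\emph{Lifting the level on $A$.} Put $f_1=-\one_S$. By the first inequality, $f_0,f_1$ is a step on $S$. Put $f_2=f_1+\gamma\one_A$. By the second inequality, $f_1,f_2$ is a step on $A$ if $\gamma>0$ is small enough. All later functions will be equal to $\gamma$ on $A$.

\emph{Spreading the level.} Since $\mu$ has no atoms, we can partition $A^c$ into finitely many blocks $B$ with $\mu(Q^2\one_B)\le b:=\frac18$. Given $f$, write $\rho=f-\Pi f$. For a block $B$ and $\eps>0$, define
\begin{equation}\label{eq:update}
f'=\Pi f-sQ\ \text{ on }B,\qquad f'=f\ \text{ outside }B,\qquad s=2\sqrt b\,\|\rho\one_B\|+2\eps .
\end{equation}
Then $\mu(Q|f'-f|)\le\sqrt b\,\|\rho\one_B\|+sb\le s-\eps$, so this is an $\eps$-step on $B$. Apply \eqref{eq:update} once to every block, with $\eps=1$. This defines $f_3,\dots,f_{n_1}$ and proves (i).

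To continue, always choose a block that maximizes $\|\rho\one_B\|$, and take $\eps=\sqrt b\,\|\rho\one_B\|$. Stop if this number is zero. Now $s=4\sqrt b\,\|\rho\one_B\|$, and
\[
\|f'-\Pi f'\|^2\le\|f'-\Pi f\|^2\le\|\rho\|^2-\|\rho\one_B\|^2+s^2b=\|\rho\|^2-\tfrac34\|\rho\one_B\|^2 .
\]
Hence $\|\rho\one_{A^c}\|$ tends to zero along the sequence, or reaches zero.

No nonzero element of $\K$ vanishes almost everywhere on $A$. So there is $\varrho<1$ with $\|\psi\one_{A^c}\|\le\varrho\|\psi\|$ for all $\psi\in\K$. The function $e=f-\gamma$ vanishes on $A$ and satisfies $e-\Pi e=\rho$. Therefore $\|\Pi e\|^2=\langle e,\one_{A^c}\Pi e\rangle\le\varrho\|e\|\|\Pi e\|$, and
\[
(1-\varrho^2)\|e\|^2\le\langle e,\rho\rangle\le\|e\|\,\|\rho\one_{A^c}\| .
\]
Thus $f\to\gamma$ in $L^2(\mu)$. Dividing all functions and margins by $\gamma$ gives (ii). The bound by a multiple of $Q$ follows by induction from \eqref{eq:update}.
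\end{proof}

\subsection{Construction of the payoffs}

The order in which the constants are chosen matters, so we list it.

\emph{The steps.} Put $\zeta_0=\eps_*/(8\sqrt K)$ and take $f_0,\dots,f_n$ and $B_1,\dots,B_n$ from Lemma~\ref{lem:static}. Choose $\eps\in(0,\eps_*]$ such that all steps are $\eps$-steps, and $R_0\ge1$ such that $|f_i|\le R_0Q$ for all $i$. Set
\[
d_i=\mu(Q|f_i-f_{i-1}|),\qquad C_1=1+\max_i\big(\|f_{i-1}\|+d_i\big),\qquad\eps'=\frac{\eps}{2(C_1+1)} .
\]
Next fix $\zeta\in(0,\zeta_0/2]$ so small that $C\zeta\le\eps/4$. Here $C$ is the constant in \eqref{eq:gram} and \eqref{eq:coeff} below, which depends only on $K$ and $R_0$.

\emph{Smoothing.} Let $R\ge1$ and $h\in(0,T/2]$. Let $\varphi_0=0$, and let $\varphi_1,\dots,\varphi_n\in C_c^\infty(\R^d)$ be bounded by $R$. For a path of $X$ define
\[
\omega=\sup_{T-h\le t\le T}|p(X_t)-p(X_T)|+\max_{i\le n}\sup_{T-h\le t\le T}|\varphi_i(X_t)-f_i(X_T)| .
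\]
Call the path \emph{good} if $\omega\le\eps'Q(X_T)$, and \emph{bad} otherwise. Put
\[
\overline\omega=\omega+\big(2R+R_0Q(X_T)\big)\one_{\mathrm{bad}} .
\]

\begin{lem}\label{lem:smooth}
One can choose $R$, $h$ and the $\varphi_i$ such that $E[\overline\omega^2]^{1/2}\le\zeta/2$.
\end{lem}

\begin{proof}
Let $Z=\{R_0Q>R\}$, and choose $R$ so large that $4R_0\|Q\one_Z\|\le\zeta/4$. Define $\omega'$ like $\omega$, with $f_i\one_{Z^c}$ in place of $f_i$. If $X_T\in Z$, then $\overline\omega\le\omega'+4R_0Q(X_T)$. If $X_T\notin Z$, then $\omega=\omega'$ and $\one_{\mathrm{bad}}\le\omega'/\eps'$, so $\overline\omega\le(1+3R/\eps')\omega'$.

It remains to make $\omega'$ small in $L^2$ for this fixed $R$. The functions $f_i\one_{Z^c}$ are bounded by $R$, so they can be approximated in $L^2(\mu)$ by functions $\varphi_i$ as above. Then let $h\to0$. Almost surely, $X_T$ lies in the interior of a cell, where $p$ is continuous. Dominated convergence completes the proof.
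\end{proof}

We keep this choice. In the following display, all functions are evaluated at $X_T$, and matrices carry the operator norm. Let $G_M$ be the event that, for all $i\le n$,
\begin{equation}\label{eq:G}
\begin{gathered}
\|\overline\omega\|_M\le\zeta,\qquad|E_M[pp^\top]-\mathrm{Id}|\le\zeta,\qquad\|f_n-1\|_M\le\zeta_0/2,\\
|E_M[pf_{i-1}]-\mu(pf_{i-1})|\le\zeta,\qquad E_M[Q|f_i-f_{i-1}|]\le d_i+\zeta .
\end{gathered}
\end{equation}
Under $(A_{BS})$ we also require $E_M[\sup_tX_t]\le E[\sup_tX_t]+1$. The event $G_M$ does not depend on $N$. The conditions hold for $M=\infty$, and $\Prob(G_M)\to1$ by the law of large numbers. Since $\overline\omega\ge2$ on bad paths, the bad paths have probability at most $\frac1{10}$. On $G_M$ they also form at most one tenth of the sample.

\emph{One cycle.} Put $\varphi_{n+1}=1$. Split $[0,1)$ into $n+1$ left-closed intervals of equal length, called \emph{phases}. The second half of a phase is its \emph{plateau}. Choose a smooth function $\varphi(r,x)$ on $[0,1]\times\R^d$ as follows. In phase $i$ it is a convex combination of $\varphi_{i-1}(x)$ and $\varphi_i(x)$, with weights depending only on $r$. It equals $\varphi_{i-1}$ near the start of the phase and $\varphi_i$ on the plateau. Thus $\varphi=0$ near $r=0$, $\varphi=1$ near $r=1$, and $|\varphi|\le R$.

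\emph{The penalty.} Set
\[
\theta=\frac1{2R},\qquad\lambda=1+\theta,\qquad\ell_k=\tfrac12\lambda^{-k}.
\]
Given times $T-h\le s_0<s_1<\dots\le T$, we call $(s_k,s_{k+1}]$ \emph{cycle $k$} and define
\begin{equation}\label{eq:penalty}
m(t,x)=\begin{cases}
\lambda\ell_0,&t\le s_0,\\[2pt]
\ell_k\Big(1+\theta\,\varphi\Big(\dfrac{s_{k+1}-t}{s_{k+1}-s_k},x\Big)\Big),&s_k<t\le s_{k+1}.
\end{cases}
\end{equation}
Phases and plateaus are transferred to each cycle by this change of variable. They run backwards in time, as the algorithm does. The function $m$ is smooth, because $\lambda\ell_k=\ell_{k-1}$. In cycle $k$ it takes values in $[\ell_k/2,3\ell_k/2]$. In particular $m\le\frac34$, and $m\ge\frac14$ up to time $s_1$.

The payoff is $g(t,x)=1+\beta x-m(t,x)$. For Theorem~\ref{thm:proj} we take $\beta=0$ and omit all terms containing $\beta$. Under $(A_{BS})$ we fix $\beta>0$ with $\beta(E[\sup_tX_t]+1)\le\frac1{40}$.

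\subsection{Error propagation}

\begin{prop}\label{prop:cycle}
Let $m\ge0$ be given by \eqref{eq:penalty} up to time $s_{k_*+1}$, and let the index $j_*$ satisfy $t_{j_*-1}\le s_{k_*+1}\le t_{j_*}$. Suppose that $G_M$ occurs and that:
\begin{itemize}
\item[(a)] every plateau of the cycles $0,\dots,k_*$ contains a date;
\item[(b)] $m(t_{j_*},\cdot)\equiv\ell_{k_*}$, and $\tau_{j_*}=j_*$ on every sample path;
\item[(c)] $\beta\,\big|E_M[p(X_j)(X_{\tau_{j+1}}-X_j)]\big|\le\zeta\theta\ell_k$ whenever $j<j_*$ and $t_j$ lies in cycle $k\le k_*$.
\end{itemize}
Then $\hat Y_0\le1+\beta E_M[\sup_tX_t]-\frac9{40}$ and $\overline Y_0\le1+\beta x_0-\frac9{40}$.
\end{prop}

\begin{proof}
Fix a cycle $k\le k_*$, and normalize the penalty carried by a path:
\[
\delta_j=\frac{m(t_{\tau_j},X_{\tau_j})-\ell_k}{\theta\ell_k}.
\]
By (b), at the dates of this cycle every sample path carries a penalty in $[0,3\ell_k/2]$. Hence $|\delta_j|\le2R$. Let $\delta^{\mathrm{in}}$ be the normalized penalty when the backward recursion enters the cycle. We show that
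\begin{equation}\label{eq:entry}
\|\delta^{\mathrm{in}}\|_M\le\zeta_0
\end{equation}
implies the same bound for the next cycle. For $k=k_*$ we have $\delta^{\mathrm{in}}=0$ by (b).

\emph{The exercise criterion.} Let $t_j$ lie in the cycle, and put $\hat G_j=E_M[p(X_j)p(X_j)^\top]$. By \eqref{eq:G}, $\|Q(X_T)\|_M\le2\sqrt K$ and
\begin{equation}\label{eq:gram}
|\hat G_j-\mathrm{Id}|\le\zeta+4\sqrt K\,\zeta+\zeta^2\le C\zeta\le\tfrac14 .
\end{equation}
We have $\Xi_{j+1}=1+\beta X_{\tau_{j+1}}-\ell_k-\theta\ell_k\delta_{j+1}$, and the function $1+\beta x-\ell_k$ belongs to $\K$. Therefore $\hat c_j(x)=1+\beta x-\ell_k-\theta\ell_k\,a_j\cdot p(x)$, where
\[
a_j=\hat G_j^{-1}\Big(E_M[p(X_j)\delta_{j+1}]-\frac{\beta}{\theta\ell_k}E_M[p(X_j)(X_{\tau_{j+1}}-X_j)]\Big).
\]
Let $r$ be the position of $t_j$ in the cycle. A path is exercised at $t_j$ if and only if
\begin{equation}\label{eq:criterion}
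a_j\cdot p(X_j)\ge\varphi(r,X_j).
\end{equation}
In that case $\delta_j=\varphi(r,X_j)$. Otherwise $\delta_j=\delta_{j+1}$.

\emph{Induction over the phases.} From here on, $f_i$ and $Q$ are evaluated at $X_T$. Let $\chi_i$ be the indicator of $\{X_T\notin B_1\cup\dots\cup B_i\}$. It vanishes for $i\ge n_1$. We claim that, at the end of phase $i\le n$, every good sample path satisfies
\begin{equation}\label{eq:endphase}
|\delta-f_i|\le\omega+\chi_i|\delta^{\mathrm{in}}| .
\end{equation}
For $i=0$ this is trivial. Assume it for $i-1$.

A path exercised in phase $i$ receives a value within $\omega$ of a point between $f_{i-1}$ and $f_i$. Any other path keeps its value. Bad paths satisfy $|\delta-f_{i-1}|\le2R+R_0Q\le\overline\omega$. So, throughout phase $i$ and on all sample paths,
\begin{equation}\label{eq:inphase}
|\delta-f_{i-1}|\le|f_i-f_{i-1}|+\overline\omega+\chi_{i-1}|\delta^{\mathrm{in}}| .
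\end{equation}
In particular, $\|\delta\|_M\le6R_0\sqrt K+2$. Replacing $p(X_j)$ by $p(X_T)$ in $E_M[p(X_j)\delta_{j+1}]$ thus causes an error of at most $(6R_0\sqrt K+2)\zeta$. By \eqref{eq:inphase}, \eqref{eq:G} and \eqref{eq:entry},
\[
\big|E_M[p(X_T)\delta_{j+1}]-\mu(pf_{i-1})\big|\le d_i+(2+2\sqrt K)\zeta+2\sqrt K\,\zeta_0\one_{\{i\le n_1\}} .
\]
Together with \eqref{eq:gram} and (c), this gives a constant $C=C(K,R_0)$ such that, at every date of phase $i$,
\begin{equation}\label{eq:coeff}
|a_j-\mu(pf_{i-1})|\le d_i+C\zeta+\frac{\eps_*}{4}\one_{\{i\le n_1\}}\le d_i+\frac{\eps_i}{2}.
\end{equation}
Here $\eps_i=\eps_*$ for $i\le n_1$ and $\eps_i=\eps$ otherwise. In particular, $|a_j|\le C_1$.

Now let $t_j$ lie on the plateau of phase $i$, and consider any good path with $X_T\in B_i$. It need not belong to the sample. The pair $f_{i-1},f_i$ is an $\eps_i$-step, so \eqref{eq:coeff} and \eqref{eq:step} yield
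\begin{align*}
a_j\cdot p(X_j)&\ge\Pi f_{i-1}(X_T)-\Big(d_i+\frac{\eps_i}2\Big)Q-C_1\omega\ \ge\ f_i+\frac\eps2Q-C_1\omega\\
&\ge\varphi_i(X_j)+\frac\eps2Q-(C_1+1)\omega\ \ge\ \varphi_i(X_j).
\end{align*}
By \eqref{eq:criterion}, the path is exercised at $t_j$. Such a date exists by (a). Hence good sample paths with $X_T\in B_i$ end the phase within $\omega$ of $f_i$. If $X_T\notin B_i$, then $f_i=f_{i-1}$ and $\chi_i=\chi_{i-1}$, so \eqref{eq:endphase} holds whether or not the path is exercised. This proves the claim.

\emph{The end of the cycle.} In phase $n+1$, a path either keeps its value or receives one within $\omega$ of a point between $f_n$ and $1$. Since $\chi_n=0$, every sample path leaves the cycle with $|\delta-1|\le|f_n-1|+\overline\omega$. Hence $\|\delta-1\|_M\le\zeta_0$. In the normalization of cycle $k-1$, the carried penalty is $(\delta-1)/\lambda$. So \eqref{eq:entry} holds for that cycle, and by induction it holds down to cycle $0$.

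The sets $B_i$ cover the state space. We have therefore shown that every good path, in the sample or not, meets the exercise criterion at some date of cycle $0$. On such a path $t_{\tau_1}\le s_1$, so its penalty is at least $\frac14$. The mean penalty is thus at least $\frac14\cdot\frac9{10}$, both in the sample and on a new path. The assertions follow, with optional stopping for $\overline Y_0$.
\end{proof}

\subsection{Bounds for the statistical terms}

In this subsection we assume $(A_{BS})$ and $M<\infty$. The first lemma provides condition (c). The stopping rules depend on the sample, so we need a bound that is uniform over all rules. For $J\ge1$ let
\[
\Gamma_J=\sup\big|E_M[p(X_j)(X_\tau-X_j)]\big| .
\]
The supremum is over $\max\{1,j_*-J\}\le j<j_*$ and over all rules
\[
\tau=\min\{j'>j:\ \psi_{j'}(X_{j'})\ge m(t_{j'},X_{j'})\}\wedge j_*,\qquad\psi_{j'}\in\K .
\]
Under condition (b), the rules $\tau_{j+1}$ of the algorithm have this form on the sample, with $\psi_{j'}=1+\beta x-\hat c_{j'}$. Note that $\Gamma_J$ depends only on the sample paths up to time $t_{j_*}$.

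\begin{lem}\label{lem:noise}
There is a constant $C$, depending only on $x_0,\sigma,T$ and $K$, such that
\[
E[\Gamma_J]\le CJ\sqrt{\log(2J)}\,\sqrt{\Delta/M}.
\]
\end{lem}

\begin{proof}
We use two facts from \citet{vdvw}. First, for a fixed function $m$, the sets $\{\psi\ge m\}$, $\psi\in\K$, form a VC class whose index is bounded in terms of $K$. Under any probability measure they can be covered, in the measure of the symmetric difference, by $(C/u)^C$ balls of radius $u\in(0,1)$ (Lemmas 2.6.15 and 2.6.18, Theorem 2.6.4). Second, suppose that a class $\mathcal F$ with envelope $F$ has, for every probability measure $\nu$ and $u\in(0,1)$, an $L^2(\nu)$-cover of radius $u\|F\|_{L^2(\nu)}$ and size at most $(B/u)^A$, where $A\ge1$ and $B\ge2$. Then, by Theorem 2.14.1,
\[
E\sup_{f\in\mathcal F}|E_M[f]-E[f]|\le C\sqrt{A\log B}\;E[F^2]^{1/2}M^{-1/2}.
\]

Apply this to each coordinate of $p(X_j)(X_\tau-X_j)$. These variables are centered by optional stopping. An envelope is $F=2\sup|p(X_t)|\cdot\sup|X_t-X_{j_*}|$, with suprema over the last $J$ steps before $t_{j_*}$, and $E[F^2]\le CJ\Delta$. For the same $j$, two members of the class differ by at most $2F$. They agree unless the two exercise decisions differ at one of at most $J$ dates. At each date, cover the exercise sets with radius $u^2/(4J)$ under the probability measure proportional to $F^2\,d\nu$. This gives a cover of the required radius and of size at most $J(CJ/u^2)^{CJ}$. So we may take $A=CJ$ and $B=CJ$.
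\end{proof}

The second lemma shows that the noise produces condition (b) with positive probability.

\begin{lem}\label{lem:seed}
Fix $J\in\mathbb N$ and $\Lambda\ge1$. There is $p_1>0$ such that the following holds for all sufficiently large $N$ and $M$. Suppose that $N-J\le j_*<N$, that $m(T,\cdot)=0$, and that $0\le m(t_j,\cdot)\le\Lambda\sqrt{\Delta/M}$ for $j\ge j_*$. Let $\mathcal E$ be an event of probability at least $\frac12$ that depends only on the sample paths up to time $t_{j_*}$. Then, with probability at least $p_1$, the event $\mathcal E$ occurs and $\tau_{j_*}=j_*$ on every sample path.
\end{lem}

\begin{proof}
Put $\epsilon=\sqrt{\Delta/M}$. For $j_*\le j<N$ define
\[
Z_j=-\frac\beta\epsilon E_M[p(X_j)(X_{j+1}-X_j)],\qquad Z_j'=-\frac{\beta\sigma}\epsilon E_M[p(X_{j_*})X_{j_*}(W_{t_{j+1}}-W_{t_j})].
\]
Both are averages of independent centered terms, and It\^o's isometry gives $E|Z_j-Z_j'|^2\le CJ\Delta$. Given the sample up to time $t_{j_*}$, the $Z_j'$ are independent centered Gaussian vectors with covariance $\beta^2\sigma^2E_M[X_{j_*}^2\,p(X_{j_*})p(X_{j_*})^\top]$. As $N,M\to\infty$, this matrix converges in probability to a positive definite limit. Likewise $\hat G_j\to\mathrm{Id}$ in probability.

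A large multiple of $1+x^{K-1}$ dominates $Q$ on $(0,\infty)$. So there is $q\in\R^K$ with $q\cdot p\ge Q$. Put $\Lambda'=\Lambda+2\Lambda\sqrt K+3$. With probability tending to one, the conditional probability that $|Z_j'-\Lambda'q|\le1$ for all $j$ is at least some constant $4p_1>0$. For large $N$ and $M$, the following therefore hold together with probability at least $p_1$:
\begin{itemize}
\item the event $\mathcal E$ occurs;
\item $|Z_j-\Lambda'q|\le2$ and $\|Q(X_j)\|_M\le2\sqrt K$ for all $j$;
\item $|\hat G_j^{-1}z-z|\le1$ for all $j$ and all $|z|\le\Lambda'|q|+2+2\Lambda\sqrt K$.
\end{itemize}
On this event we argue backwards from $\tau_N=N$. If $\tau_{j+1}=j+1$ on all sample paths, then $\hat c_j(x)=1+\beta x-\epsilon\,b_j\cdot p(x)$ with
\[
b_j=\hat G_j^{-1}\Big(Z_j+\epsilon^{-1}E_M[p(X_j)\,m(t_{j+1},X_{j+1})]\Big).
\]
Thus $|b_j-\Lambda'q|\le2\Lambda\sqrt K+3$, and $b_j\cdot p\ge\Lambda Q\ge\Lambda$ everywhere. Since $m(t_j,\cdot)\le\Lambda\epsilon$, we get $g_j\ge\hat c_j$ everywhere, so $\tau_j=j$.
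\end{proof}

\subsection{Proofs of the lower bounds for diffusions}

Under $(A_{BS})$, the conclusion of Proposition~\ref{prop:cycle} implies failure. This follows from \eqref{eq:exact}, the choice of $\beta$ and the definition of $G_M$.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Take $\beta=0$. Use $k_*+1=\lfloor hN_1/(2(n+1)T)\rfloor$ cycles of equal length $2(n+1)T/N_1$, with $s_{k_*+1}=T$. Each plateau is a half-open interval of length $T/N_1$, so (a) holds for all $N\ge N_1$. Condition (b) holds with $j_*=N$, and (c) is void.

We have $g\le1$ and $g(T,\cdot)=1-\ell_{k_*}$. Hence all $c_j$, and $Y_0$, lie in $[1-\ell_{k_*},1]$. For a suitable $c>0$ and large $N_1$, we have $\ell_{k_*}\le e^{-cN_1}\le\frac1{40}$. On $G_M$, Proposition~\ref{prop:cycle} gives $\max\{\hat Y_0,\overline Y_0\}\le1-\frac9{40}\le Y_0-\frac15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
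Let $\Lambda\ge1$ be a constant to be fixed below. Let $k_*$ be the largest $k$ with $\ell_k\ge\Lambda\sqrt{\Delta/M}$. Use $k_*+1$ cycles of length $2(n+1)\Delta$ with $s_{k_*+1}=t_{N-1}$. Put $j_*=N-1$ and $m(T,\cdot)=0$. Since $k_*\le\log(MN/T)/(2\log\lambda)$, the cycles fit into $[T-h,T]$ if $M\le e^{cN}$, with $c$ small and $N$ large. Condition (a) holds.

The dates of cycle $k$ lie at most $J_k=2(n+1)(k_*-k+1)$ steps before $t_{j_*}$. Let $\mathcal E$ be the event that $\beta\Gamma_{J_k}\le\zeta\theta\ell_k$ for all $k\le k_*$. By Lemma~\ref{lem:noise} and Markov's inequality,
\[
\Prob(\mathcal E^c)\le\frac C\Lambda\sum_{i\ge0}(i+1)\sqrt{\log(i+2)}\,\lambda^{-i},
\]
where $C$ does not depend on $N$, $M$ or $\Lambda$. Fix $\Lambda$ such that the right-hand side is at most $\frac12$.

We have $m(t_{N-1},\cdot)=\ell_{k_*}\le\lambda\Lambda\sqrt{\Delta/M}$. By Lemma~\ref{lem:seed}, the event $\mathcal E$ and condition (b) hold together with probability at least $p_1$, and they imply (c). For large $M$ we have $\Prob(G_M^c)\le p_1/2$. The algorithm thus fails with probability at least $p_1/2$.
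\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
Put $b=(1+a)/2>1$ and $\kappa=\lambda^{-1/b}$. Define $m$ by \eqref{eq:penalty} with infinitely many cycles, $s_k=T-h\kappa^k$, and set $m(T,\cdot)=0$. Then $\ell_k=\frac12((T-s_k)/h)^b$, and cycle $k$ has length $(1-\kappa)(T-s_k)$.

(i) A derivative of $m$ that is of order $i$ in time, and of any fixed order in space, is $O((T-t)^{b-i})$ uniformly in $x$. This proves the assertion.

(ii) Let $J_k=(T-s_k)/\Delta$. For $M=\lceil N^a\rceil$, the quantity $\sqrt{\Delta/M}$ is of exact order $\Delta^b$. Hence
\begin{equation}\label{eq:levels}
C^{-1}J_k^b\sqrt{\Delta/M}\le\ell_k\le CJ_k^b\sqrt{\Delta/M},
\end{equation}
with $C$ independent of $k$ and $N$. Fix an integer $J$ with $(1-\kappa)\kappa J\ge2(n+1)$; it will be enlarged below. For large $N$, let $k_*$ be the largest $k$ with $J_k\ge J$. All plateaus of the cycles $0,\dots,k_*+1$ have length at least $\Delta$, so (a) holds. Let $t_{j_*}$ be the first date after $s_{k_*+1}$. It lies on the last plateau of cycle $k_*+1$, where $m\equiv\ell_{k_*}$. Moreover, $1\le N-j_*\le J$.

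Let $\mathcal E$ be the event that $\beta\Gamma_{\lceil J_k\rceil}\le\zeta\theta\ell_k$ for all $k\le k_*$. By Lemma~\ref{lem:noise} and \eqref{eq:levels},
\[
\Prob(\mathcal E^c)\le C\sum_{k\le k_*}J_k^{1-b}\sqrt{\log(2J_k)} .
\]
The numbers $J_k$ in this sum form a geometric progression with ratio $1/\kappa$ and smallest term at least $J$. Since $b>1$, we can fix $J$, independently of $N$, such that $\Prob(\mathcal E^c)\le\frac12$.

By \eqref{eq:levels}, all penalties from time $t_{j_*}$ on are at most $\Lambda\sqrt{\Delta/M}$ with $\Lambda=2CJ^b$. Lemma~\ref{lem:seed} shows that (b) and (c) hold with probability at least $p_1$ for large $N$. By Proposition~\ref{prop:cycle}, the algorithm fails with probability at least $p_1-\Prob(G_M^c)$, which tends to $p_1$.

(iii) By \eqref{eq:exact}, $\eta_j=0$ and $v_j(x)\le C\Delta x^2$. For every $q\ge1$, we have $E\max_{l\le M}(X_j^{[l]})^2\le(M\,E[X_j^{2q}])^{1/q}\le C_qM^{1/q}$. Proposition~\ref{prop:stable}(a) gives
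\[
E|\hat Y_0-Y_0|\le C_q\,N^{1/2}M^{-1/2+1/(2q)} .
\]
For $M=\lceil N^a\rceil$ and large $q$, this tends to zero.
\end{proof}

\end{document}
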